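\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Level Set Derivation of a Variational Principle for One
Dimensional Nonlocal Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\A u=\lambda u-N(u)$ on an interval, where $N$ is
a general nonlinearity and $\A$ is any symmetric L\'evy operator with
nonincreasing kernel, for instance the fractional Laplacian. We bound
$\lambda$ from below by an explicit variational expression in the
amplitude of the solution, and prove that the bound is exact if and only
if the solution is stable under perturbations which preserve the
amplitude. For $\A=-d^2/dx^2$ all solutions have this property and the
principle of Benguria and Depassier is recovered. We deduce a uniqueness
theorem, closed bounds valid at every amplitude, and a formula for the
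critical parameter of the fractional Gelfand problem.
\end{abstract}

\maketitle

Benguria and Depassier \cite{BD96,BD98} showed that for the positive
solution of
\begin{equation}
u''+\lambda u=N(u),\qquad u'(0)=0,\qquad u(1)=0,
\label{eq:local}
\end{equation}
the eigenvalue is given in terms of the amplitude $m=u(0)$ by
\begin{equation}
\lambda=\max_g\frac{\int_0^m N(t)g(t)\,dt
+\frac12\left[\int_0^m g'(t)^{1/3}dt\right]^3}{\int_0^m t\,g(t)\,dt},
\label{eq:BD}
\end{equation}
where $g(0)=0$ and $g'>0$. They later treated $-u''=\lambda f(u)$
\cite{BDcm}, obtained bounds for elliptic partial differential equations
\cite{BD01}, and found a dual principle which gives upper bounds
\cite{BD04}. The exact formulas in these works rely on the phase plane.
If the second derivative is replaced by a nonlocal operator there is no
phase plane, no quadrature, and no initial value problem to tell us that
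the amplitude determines the solution. Uniqueness is then delicate even
for power nonlinearities \cite{FL,FW}, and we know of no counterpart of
Eq.(\ref{eq:BD}).

Our aim is to extend Eq.(\ref{eq:BD}) to such operators and to determine
precisely when the extension is exact. We take the inverse function of
$u$ as the unknown. That the nonlocal energy of a monotone front is
convex in this variable was discovered by Alberti and Bellettini
\cite{AB} and developed in \cite{CCELM}. On an interval the interaction
between the two halves of the solution adds a concave term to that
energy. We find, however, that the law of conservation of energy,
weighted with an increasing function $g$ as in \cite{BD98}, is still
convex.

Let $a\ge0$, and let $J\ge0$ be even and nonincreasing on $(0,\infty)$,
with $\int_0^\infty\min(1,z^2)J(z)\,dz<\infty$. We exclude the trivial
case $a=0$, $J\equiv0$. The problem is
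\begin{equation}
\A u\equiv-au''+\int_0^\infty[2u(x)-u(x+z)-u(x-z)]J(z)\,dz=F(u),
\qquad |x|<1,
\label{eq:problem}
\end{equation}
with $u=0$ for $|x|\ge1$. Here $F(u)=\lambda u-N(u)$, and $N$ is
continuous on $[0,m]$ and $C^1$ on $(0,m]$. Equation (\ref{eq:local})
corresponds to $a=1$, $J\equiv0$. The fractional Laplacian
$(-\Delta)^s$, $0<s<1$, with symbol $|\xi|^{2s}$, corresponds to $a=0$,
$J=c_s|z|^{-1-2s}$. The form associated with $\A$ is
$$
Q(\phi,\psi)=a\int\phi'\psi'\,dx+\frac12\iint
[\phi(x)-\phi(y)][\psi(x)-\psi(y)]J(x-y)\,dx\,dy .
$$

By a \emph{profile} we mean an even continuous function $u$ which
vanishes for $|x|\ge1$, is $C^2$ in $(-1,1)$, and has $u(0)=m$ and $u'<0$
in $(0,1)$. A \emph{solution} is a profile which satisfies
Eq.(\ref{eq:problem}). For the fractional Laplacian with smooth $N$ this
includes every bounded positive weak solution. Indeed, such a function is
continuous, smooth in the interior \cite{RS1}, and even and strictly
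decreasing on $(0,1)$ \cite{JW}. At a zero $x\in(0,1)$ of $u'$ the
differentiated equation would give
$\int_0^1[J(x-y)-J(x+y)]\,|u'(y)|\,dy=0$, which is impossible.

A \emph{width} is a $C^1$ function $X$ on $(0,m)$ with $X'<0$, $X(0+)=1$
and $X(m-)=0$. We write $X_t$ for $X(t)$, and likewise for other
functions of the level $t$, and we put $p=1/|X'|$. The width of a profile
is its inverse function on $(0,1)$, so that $p=-u'$ is the usual phase
variable. Let
$$
k(z)=\int_z^\infty J(y)\,dy ,
$$
which is convex because $J$ is nonincreasing. For $0<\rho<m$ define
$$
E_X(\rho)=\frac a2\,p(\rho)^2
+\int_0^\rho d\tau\int_\rho^m dt\;k(X_\tau-X_t)
+\int_0^m d\tau\int_\rho^m dt\;k(X_\tau+X_t).
$$
Every profile $u$ with width $X$ satisfies
\begin{equation}
E_X(\rho)=\int_\rho^m \A u(X_t)\,dt .
\label{eq:energy}
\end{equation}
For a solution this expresses conservation of energy (for other forms of
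the nonlocal conservation law see \cite{CS,BS}). To prove it, note first
that the local term contributes
$\int_0^{X_\rho}au''u'\,dx=ap(\rho)^2/2$. Next suppose that $J$ is
bounded, and write $u$ as the integral over $\tau\in(0,m)$ of the
indicator functions of the intervals $(-X_\tau,X_\tau)$. The nonlocal
part of $\A u(X_t)$ is then
$$
\int_0^m\left[\operatorname{sgn}(t-\tau)\,k(|X_\tau-X_t|)
+k(X_\tau+X_t)\right]d\tau .
$$
When we integrate over $t>\rho$, the first term cancels on the square
$t,\tau>\rho$, and Eq.(\ref{eq:energy}) follows. For general $J$ use
$J_n=\min(J,n)$. The left side converges monotonically, and the right
side converges because $u$ is $C^2$ near $[0,X_\rho]$.

A \emph{weight} is a nondecreasing, locally absolutely continuous
function $g$ on $[0,m)$ with $g(0)=0$ and
$0<\|g\|\equiv\int_0^m g\,dt<\infty$. Note that
\begin{equation}
\|g\|=\int_0^m(m-\rho)g'(\rho)\,d\rho,\qquad
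\frac m2\|g\|\le\int_0^m t\,g\,dt\le m\|g\| .
\label{eq:norm}
\end{equation}
We put $\E(g,X)=\int_0^m E_X\,g'\,d\rho$, that is,
\begin{equation}
\E(g,X)=\frac a2\int_0^m g'p^2\,dt+\iint_{\tau<t}
\left[(g_t-g_\tau)k(X_\tau-X_t)+(g_t+g_\tau)k(X_\tau+X_t)\right]d\tau\,dt .
\label{eq:E}
\end{equation}
This is convex in $X$. If $Y$ is the width of a profile $v$ with $\A v$
bounded in $(-1,1)$, Eq.(\ref{eq:energy}) gives
\begin{equation}
\E(g,Y)=\int_0^m g(t)\,\A v(Y_t)\,dt ,
\label{eq:weighted}
\end{equation}
which equals $\int_0^m Fg\,dt$ when $v$ is a solution.

Now let $X$ and $Y$ be any two widths, with $p=1/|X'|$. In
Eq.(\ref{eq:E}) for $\E(g,Y)$ we use the elementary inequalities
$$
k(z)+J(z_0)z\ge k(z_0)+J(z_0)z_0,\qquad
\frac1{2Y'^2}+p^3|Y'|\ge\frac{p^2}{2}+p^3|X'|,
$$
with $z=Y_\tau\mp Y_t$ and $z_0=X_\tau\mp X_t$. All the terms are
nonnegative and $Y_t=\int_t^m|Y'|$, so we may exchange the order of
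integration to get
$$
\E(g,Y)+\int_0^m U|Y'|\,d\rho\ \ge\ \E(g,X)+\int_0^m U|X'|\,d\rho ,
$$
where $U$ depends only on $g$ and $X$:
\begin{equation}
\begin{split}
U(\rho)=a\,g'(\rho)p(\rho)^3
&+\int_0^\rho d\tau\int_\rho^m dt\,(g_t-g_\tau)J(X_\tau-X_t)\\
&+\int_0^\rho d\tau\int_0^m dt\,(g_t+g_\tau)J(X_\tau+X_t).
\end{split}
\label{eq:U}
\end{equation}
The length of the interval enters through the constraint
$\int_0^m|Y'|\,d\rho=1$. If $U$ is bounded it implies, for every width
$Y$,
\begin{equation}
\E(g,Y)\ \ge\ K(g,X)\equiv\E(g,X)
-\left[\operatorname*{ess\,sup}U-\int_0^m U|X'|\,d\rho\right].
\label{eq:K}
\end{equation}
Taking for $Y$ the width of a solution we get $\int_0^m Fg\,dt\ge K(g,X)$.
This proves the inequality in our main result.

\medskip
\emph{Every solution $u$ of Eq.(\ref{eq:problem}) with amplitude $m$
satisfies}
\begin{equation}
\lambda\ \ge\ \Lambda(m)\equiv\sup_{g,X}\,
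\frac{\int_0^m N(t)g(t)\,dt+K(g,X)}{\int_0^m t\,g(t)\,dt},
\label{eq:main}
\end{equation}
\emph{where the supremum runs over all weights $g$ and widths $X$ for
which $U$ is bounded. Equality holds if and only if $u$ is stable at
fixed amplitude, in the sense that}
\begin{equation}
Q(\phi,\phi)\ge\int_{-1}^1F'(u)\phi^2\,dx
\label{eq:stable}
\end{equation}
\emph{for all even Lipschitz functions $\phi$ with compact support in
$(-1,1)$ and $\phi(0)=0$.}
\medskip

The expression in Eq.(\ref{eq:main}) contains Eq.(\ref{eq:BD}). Let
$a=1$, $J\equiv0$, and let $g$ be $C^1$ in $(0,m)$ with $g'>0$. The
choice $|X'|=g'^{1/3}/\int_0^m g'^{1/3}$ makes $U$ constant and gives
$K=\E=\frac12[\int_0^m g'^{1/3}]^3$. By Eq.(\ref{eq:K}) no other width
does better. We shall see in a moment that Eq.(\ref{eq:stable}) is
automatic in this case.

It remains to prove the statement about equality. We fix a solution $u$,
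let $X$ be its width, and write $L=\A-F'(u)$ and $\Omega=\{0<|x|<1\}$.
It is enough to check Eq.(\ref{eq:stable}) for $\phi$ with compact
support in $\Omega$, because $Q$ is continuous in $H^1$ and a Lipschitz
function with $\phi(0)=0$ can be cut off near the origin with small error
in $H^1$.

Call a function $g$ on $(0,m)$, monotone or not, \emph{regular} if
$g(u(x))$ is Lipschitz on $(0,1)$ and vanishes near $x=1$. For regular
$g$, and for $\zeta$ of bounded variation with almost everywhere
derivative $\zeta'$, define
\begin{equation}
\begin{split}
B(g,\zeta)=a\int_0^m p^3g'\zeta'\,dt
&+\iint_{\tau<t}(g_t-g_\tau)(\zeta_t-\zeta_\tau)J(X_\tau-X_t)\,d\tau\,dt\\
&-\iint_{\tau<t}(g_t+g_\tau)(\zeta_t+\zeta_\tau)J(X_\tau+X_t)\,d\tau\,dt .
\end{split}
\label{eq:B}
\end{equation}
These integrals converge absolutely. To see this, use $x=X_t$ and
$y=X_\tau$ as variables. On compact subsets of $[0,1)$ we have
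$|u'(x)|\le Cx$, and a function of bounded variation differs from its
translate by $z$ by $O(z)$ in $L^1$. Thus the singularities at $x=y$ and
at $x=y=0$ are both controlled by $\int_0^2z^2J\,dz$. Near the endpoint
$1$, where $g(u)$ vanishes, only $u'\in L^1$ is needed.

For regular $g$ we have the identity
\begin{equation}
2B(g,g)=Q(\phi,\phi)-\int_{-1}^1F'(u)\phi^2\,dx,\qquad \phi=g(u)|u'| .
\label{eq:GS}
\end{equation}
This is the ground state representation (see \cite{FS}), taken with
respect to the odd function $P=-u'$. Differentiating
Eq.(\ref{eq:problem}) gives $Q(P,\eta)=\int F'(u)P\eta\,dx$, first for
smooth $\eta$ with compact support in $(-1,1)$ and then, by
mollification, for Lipschitz $\eta$. Take $\eta=\Gamma^2P$ with
$\Gamma=g(u)\operatorname{sgn}x$, so that $\phi=\Gamma P$. We have
$\phi'^2-P'\eta'=P^2\Gamma'^2$ almost everywhere, and
$$
[\phi(x)-\phi(y)]^2-[P(x)-P(y)][\eta(x)-\eta(y)]
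=P(x)P(y)[\Gamma(x)-\Gamma(y)]^2 .
$$
Integrating over the four quadrants gives Eq.(\ref{eq:GS}). When
$J\equiv0$ we have $B(g,g)\ge0$, so every solution of
Eq.(\ref{eq:local}) is stable at fixed amplitude.

We show first that equality implies stability. We may assume that
$J(r)>0$ for some $r>0$. If $\lambda=\Lambda(m)$, then by
Eqs.(\ref{eq:norm}), (\ref{eq:weighted}) and (\ref{eq:K}) there are
weights with $\|g_n\|=1$ and numbers $\epsilon_n\to0$ such that
\begin{equation}
\int_0^m g_n(t)\,[\A v(Y_t)-F(t)]\,dt\ge-\epsilon_n
\label{eq:almost}
\end{equation}
for every profile $v$, with width $Y$, for which $\A v$ is bounded. Let
$\phi\in C_c^\infty(\Omega)$ be even. For small $|\theta|$ the function
$v=u+\theta\phi$ is such a profile, and
$\A v-F(v)=\theta L\phi+o(\theta)$ uniformly in $(-1,1)$. Moreover
$L\phi$ is continuous on $[-1,1]$, and $Y\to X$ uniformly as
$\theta\to0$. Hence the bracket in Eq.(\ref{eq:almost}) is
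$\theta L\phi(X_t)+o(\theta)$, uniformly in $t$.

A subsequence of the even probability measures $\frac12g_n(u)|u'|\,dx$
converges weakly to a probability measure $\Psi$ on $[-1,1]$. Letting
$n\to\infty$, and then $\theta\to0$ from either side, we find
$\int L\phi\,d\Psi=0$. By symmetry this holds for all
$\phi\in C_c^\infty(\Omega)$. Let $\omega_\delta$ be an even mollifier
which is positive exactly on $(-\delta,\delta)$, with $\delta<r$, and put
$\Psi_\delta=\omega_\delta*\Psi$. Then
$$
\A\Psi_\delta(x)=\int F'(u(y))\,\omega_\delta(x-y)\,d\Psi(y),
\qquad \delta<|x|<1-\delta .
$$
If $\Psi_\delta$ vanished at a point $x$ of this set, the right side
would vanish there. As $x$ would be a minimum, $\Psi_\delta$ would vanish
on $(x-r,x+r)$. Repeating the argument and using the symmetry, it would
vanish on $[-1,1]$, contradicting the fact that $\Psi$ has mass one.

So $\Psi_\delta>0$ on this set, and
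$\A\Psi_\delta/\Psi_\delta\to F'(u)$ uniformly on compact subsets of
$\Omega$. For Lipschitz $\phi$ with compact support in $\Omega$, Picone's
inequality, which holds pointwise for the integrands of $Q$, gives
\begin{equation}
Q(\phi,\phi)\ge Q(\Psi_\delta,\phi^2/\Psi_\delta)
=\int\frac{\A\Psi_\delta}{\Psi_\delta}\,\phi^2\,dx .
\label{eq:picone}
\end{equation}
The limit $\delta\to0$ is Eq.(\ref{eq:stable}).

We now prove the converse. Let $u$ be stable at fixed amplitude, and use
its own width $X$ in Eq.(\ref{eq:main}). Let $\mathcal G$ be the convex
cone of weights for which $g'$ is continuous with compact support in
$(0,m)$. We shall show that
\begin{equation}
\inf_{g\in\mathcal G}\frac{\int_0^m Fg\,dt-K(g,X)}{\|g\|}=0 ,
\label{eq:zero}
\end{equation}
which by Eq.(\ref{eq:norm}) implies $\lambda=\Lambda(m)$. For
$g\in\mathcal G$ the function $U$ is linear in $g$ and continuous on
$[0,m]$. The continuity is clear for bounded $J$, and the truncations
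$J_n$ give uniform approximations to $U$, by the estimates which follow
Eq.(\ref{eq:B}).

Suppose that the infimum in Eq.(\ref{eq:zero}) is some $\epsilon>0$.
Since $\E(g,X)=\int_0^m Fg\,dt$, the convex cone of functions
$U-\int_0^m U|X'|\,d\rho-\epsilon\|g\|$ contains no strictly negative
element of $C[0,m]$. By the Hahn--Banach theorem there is a probability
measure $w$ on $[0,m]$ such that
$$
\int U\,dw-\int_0^m U|X'|\,d\rho\ge\epsilon\|g\|
\qquad\text{for all }g\in\mathcal G .
$$
Put $Y_t=w((t,m])$, and let $w_s$ be the singular part of $w$. By
Fubini's theorem the left side equals
$-B(g,Y-X)+a\int p^3g'\,dw_s$. Also $B(g,Y-X)=\int_0^m b\,g'\,d\rho$ for
every regular weight, with a locally integrable function $b$ independent
of $g$. Therefore the measure
$[b+\epsilon(m-\rho)]\,d\rho-ap^3\,dw_s$ is nonpositive on $(0,m)$, and
so is its absolutely continuous part. It follows that
\begin{equation}
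B(g,Y-X)\le-\epsilon\|g\|\qquad\text{for every regular weight }g .
\label{eq:negative}
\end{equation}

We need to adjust the signs of $Y-X$ at the two ends. Let $\chi$ be
continuous, equal to $-1$ on $[0,m/3]$, equal to $1$ on $[2m/3,m]$, and
linear in between. Then $B(g,\chi)\le C\|g\|$ for all regular weights.
In fact the first two terms of Eq.(\ref{eq:B}) equal
$\int_0^m c\,g'\,d\rho$, where
$$
c(\rho)=ap^3\chi'+\int_0^\rho d\tau\int_\rho^m dt\,
(\chi_t-\chi_\tau)J(X_\tau-X_t).
$$
Only pairs with $\tau<2m/3$ and $t>m/3$ contribute. Where $t-\tau\ge m/6$
the integrand is bounded. The other pairs lie in $[m/6,5m/6]$. Their
contribution, like the local term, is bounded and vanishes for
$\rho>5m/6$. Thus $c\le C(m-\rho)$. The third term of Eq.(\ref{eq:B}) has
positive contributions only from $\tau<m/2$, where its kernel is bounded,
so it too is at most $C\|g\|$.

Set $\zeta=Y-X+\kappa\chi$ with $\kappa>0$ small. By
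Eq.(\ref{eq:negative}),
\begin{equation}
B(g,\zeta)<0\qquad\text{for every regular weight }g .
\label{eq:strict}
\end{equation}
Since $Y$ is nonincreasing with values in $[0,1]$, the function $\zeta$
is negative near $0$, positive near $m$, and satisfies
\begin{equation}
\zeta_t-\zeta_\tau\le C(X_\tau-X_t)\qquad\text{for }\tau<t .
\label{eq:oneside}
\end{equation}

We contradict Eq.(\ref{eq:strict}) by choosing for $g$ the monotone
projection of $\zeta$, a construction known elsewhere as ironing
\cite{My}. Let $\Theta(t)=\int_0^t\zeta$, let $\hat\Theta$ be its
greatest nondecreasing convex minorant on $[0,m]$, and put
$$
g=\hat\Theta',\qquad W=\Theta-\hat\Theta\ge0 .
$$
The minimum of $\Theta$ is attained at neither endpoint. Hence $W(0)>0$,
$W(m)=0$, and $g$ is nonnegative, bounded, nondecreasing and not
identically zero. It is constant on each component of $\{W>0\}$, and it
is zero on the component which contains $0$.

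At an interior zero $t$ of $W$ we have
$\zeta(t-)\le g(t-)\le g(t+)\le\zeta(t+)$, while Eq.(\ref{eq:oneside})
gives $\zeta(t+)\le\zeta(t-)$. So $g$ is continuous, and $g=\zeta$ at
these zeros. If $\tau<t$ and $g_\tau<g_t$, there are zeros $\tau'<t'$ of
$W$ in $[\tau,t]$ at which $g$ takes these same two values.
Equation (\ref{eq:oneside}) then shows that
$0\le g_t-g_\tau\le C(X_\tau-X_t)$. Thus $g$ is a regular weight.

The main point is that
\begin{equation}
B(g,\zeta-g)\ge0 .
\label{eq:iron}
\end{equation}
The local term vanishes, because $g'=0$ on $\{W>0\}$ and $(\zeta-g)'=0$
almost everywhere on $\{W=0\}$. In the other two terms it suffices, by
dominated convergence, to replace $J$ by $J_n$. Since $\zeta-g=W'$, their
sum is then $\int_0^m hW'\,dt$, where
$$
h(t)=\int_0^m\left[(g_t-g_\tau)J_n(X_\tau-X_t)
-(g_t+g_\tau)J_n(X_\tau+X_t)\right]d\tau .
$$
Let $t$ increase through a component of $\{W>0\}$, so that $g_t$ is
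constant and $X_t$ decreases. For $\tau$ below the component,
$g_t-g_\tau\ge0$ and $|X_\tau-X_t|$ increases. For $\tau$ above it,
$g_t-g_\tau\le0$ and $|X_\tau-X_t|$ decreases. For $\tau$ inside it,
$g_t-g_\tau=0$. In every case $X_\tau+X_t$ decreases. As $J_n$ is
nonincreasing, so is $h$ on the component.

If $W$ vanishes at both ends of the component, its contribution is
$-\int W\,dh\ge0$. The component containing $0$ contributes in addition
$-h(0+)W(0)$, which is nonnegative because $g_t=0$ and hence $h\le0$
there. On $\{W=0\}$ we have $W'=0$ almost everywhere. This proves
Eq.(\ref{eq:iron}).

Finally, $\phi=g(u)|u'|$ is even and Lipschitz, has compact support in
$(-1,1)$, and vanishes at the origin. Stability and
Eqs.(\ref{eq:GS}), (\ref{eq:iron}) and (\ref{eq:strict}) give
$$
0\le B(g,g)\le B(g,\zeta)<0 .
$$
This contradiction establishes Eq.(\ref{eq:zero}) and completes the proof
of the main result.

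Condition (\ref{eq:stable}) holds for every linearly stable solution. It
holds in particular, for every $\A$ and every amplitude, when $N(u)/u$ is
nondecreasing. In that case $F(u)/u\ge F'(u)$, and we may use
Eq.(\ref{eq:picone}) with $u$ in place of $\Psi_\delta$.

On the other hand, for each $J\not\equiv0$ there are solutions which
violate it. Choose $r\le1/2$ with $J(2r)>0$, and let $v_0\not\equiv0$ be
smooth, even, nonincreasing for $x>0$, and supported in $[-r,r]$. The
profile $u=v_0+\delta\exp[-1/(1-x^2)]$, $\delta>0$, is a solution for the
nonlinearity $F(t)=\A u(X_t)$, which has the required regularity because
$u''(0)<0$. Let $g(u(x))$ equal $1$ on $[0,1/2]$ and $0$ on $[3/4,1]$,
and be linear in between. The first two terms of $B(g,g)$ are
$O(\delta)$, and the third is at most $-2J(2r)v_0(0)^2$. So $u$ is
unstable for small $\delta$.

No better choice of $K$ could cover such solutions. Each profile
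$v=u+\theta\phi$ used after Eq.(\ref{eq:almost}) solves
Eq.(\ref{eq:problem}) for the continuous nonlinearity $\A v(Y_t)$, and
the argument did not use the monotonicity of $g_n$. Consequently, if a
family of inequalities $\int_0^m Fg\,dt\ge\tilde K(g)$, with $g\ge0$ and
$\|g\|=1$, is valid for all continuous $F$ admitting a solution of
amplitude $m$, it can be sharp only where Eq.(\ref{eq:main}) is sharp.

We turn to some consequences. Since $K(g,X)\le\int_0^m E_Y\,g'\,d\rho$
for every width $Y$, an integration by parts in Eq.(\ref{eq:main}) bounds
$\Lambda(m)$ from above. For a solution which is stable at fixed
amplitude we obtain the complementary principle
\begin{equation}
\lambda=\min_Y\ \sup_{0<\rho<m}\
\frac{2\left[E_Y(\rho)+\int_\rho^m N(t)\,dt\right]}{m^2-\rho^2},
\label{eq:dual}
\end{equation}
the minimum being attained at the width of the solution by
Eq.(\ref{eq:energy}).

Next, \emph{if $J$ is strictly decreasing on $(0,2)$ and $u$ is stable at
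fixed amplitude, then every other solution with the same $N$ and the same
amplitude has a strictly larger eigenvalue.} In particular there is at
most one such stable solution of each amplitude. By Eq.(\ref{eq:main}) we
need only exclude a second solution, with width $Y\ne X$, having the same
$\lambda$. Put $Z=(X+Y)/2$, and choose a compact interval
$I\subset(0,m)$ on which $X-Y$ is not constant. As $k$ is strictly
convex, the function
$$
t\mapsto\int_I\left[\tfrac12k(X_\tau+X_t)+\tfrac12k(Y_\tau+Y_t)
-k(Z_\tau+Z_t)\right]d\tau
$$
is continuous and positive on $[0,m]$, with minimum $c_0>0$. Hence
$\E(g,Z)\le\int_0^m Fg\,dt-c_0\|g\|$ for every weight. By
Eq.(\ref{eq:K}) this gives $\Lambda(m)\le\lambda-c_0/m$, a contradiction.

Closed bounds follow from trial pairs for which $U$ is constant. Let $v$
be a solution of amplitude $m$ for some nonlinearity $F_0$, smooth in
$(-1,1)$, and let $X$ now denote its width. Let $\psi$ be even, positive,
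integrable and smooth in $\Omega$, with
$\int\psi\,[\A\phi-F_0'(v)\phi]\,dx=0$ for all
$\phi\in C_c^\infty(\Omega)$. Assume that $\psi/|v'|$ decreases to zero
on $(0,1)$, and define a weight by $g(v)=\psi/|v'|$.

Let $g_n$ be the regular weight whose derivative is $g'$ on
$[1/n,m-1/n]$ and zero elsewhere. The corresponding functions $U_n$
increase to $U$, which is locally bounded. For
$\zeta\in C_c^\infty(0,m)$ and $\phi=\zeta(v)|v'|$, the polarized form of
Eq.(\ref{eq:GS}) gives
$$
2\int_0^m U_n\zeta'\,dt=2B(g_n,\zeta)
=\int_{-1}^1g_n(v)|v'|\,[\A\phi-F_0'(v)\phi]\,dx\longrightarrow0 .
$$
Thus $U$ is constant and $K(g,X)=\int_0^m F_0g\,dt$. Whenever
Eq.(\ref{eq:problem}) has a solution of amplitude $m$, stable or not, we
therefore have
\begin{equation}
\int_{-1}^1[F(v)-F_0(v)]\,\psi\,dx\ge0 .
\label{eq:trial}
\end{equation}

We give two instances for $\A=(-\Delta)^s$. The first Dirichlet
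eigenfunction on the interval is concave for every $0<s<1$ \cite{DFGP}.
We may thus take $v=\psi$ to be this eigenfunction, normalized by
$v(0)=m$, and $F_0(t)=\lambda_1t$, with $\lambda_1$ its eigenvalue. This
gives
\begin{equation}
\lambda\ge\lambda_1+\frac{\int_{-1}^1N(v)\,v\,dx}{\int_{-1}^1v^2\,dx}.
\label{eq:galerkin}
\end{equation}
The one mode Galerkin approximation is therefore a lower bound for every
$N$ and every amplitude. For Eq.(\ref{eq:local}) this was shown in
\cite{BD96}.

For the second instance take $v=m(1-x^2)^s$, for which $F_0$ is the
constant $m\,\Gamma(1+2s)$ \cite{Ge}. For $\psi$ take the Green function
with pole at the origin \cite{BGR},
$$
G(x)=\frac{2^{1-2s}}{\Gamma(s)^2}\int_0^{1-|x|}[y(y+2|x|)]^{s-1}dy .
$$
On $(0,1)$ the function $G$ decreases to zero and $|v'|$ increases. Since
$\int G\,\A v\,dx=m$, Eq.(\ref{eq:trial}) becomes
\begin{equation}
\int_{-1}^1G(x)\,F\!\left(m(1-x^2)^s\right)dx\ge m ,
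\label{eq:green}
\end{equation}
with no assumption on the sign, monotonicity or convexity of $F$.

For $s=1/2$ we have $G=\pi^{-1}\operatorname{arccosh}(1/|x|)$. The
integrals $\int_{-1}^1G\,(1-x^2)^{j/2}dx$ for $j=0,1,2$ equal $1$,
$(1+2\beta)/\pi$ and $5/6$, where $\beta=0.9159\ldots$ is Catalan's
constant. For $N(u)=u^2$ we combine Eq.(\ref{eq:green}) with
Eq.(\ref{eq:dual}), using the width of $v$, for which
$E_Y(\rho)=m(m-\rho)$. The quotient in Eq.(\ref{eq:dual}) is then convex
in $\rho$, and we find
$$
\frac{\pi}{1+2\beta}\left(1+\frac56m\right)\le\lambda
\le\max\left(2+\frac23m,\ 1+m\right).
$$
At $m=3$, for example, $3.88\le\lambda\le4$.

As a last application consider the Gelfand problem
$(-\Delta)^su=\lambda f(u)$, with $f$ smooth, positive and nondecreasing,
and $f(t)/t\to\infty$. There is a critical value $\lambda^*$ such that no
bounded solution exists for $\lambda>\lambda^*$, while for
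$0<\lambda<\lambda^*$ there is a minimal solution, and it satisfies
Eq.(\ref{eq:stable}) \cite{RS2}. A solution of each amplitude $m$ exists
for some $\lambda$. This follows from Schauder's theorem, applied on the
continuous functions $0\le u\le m$ to the map
$u\mapsto m\,Tu/\max Tu$, where $Tu$ solves the Dirichlet problem with
right side $f(u)$. Hence $K(g,X)\le\lambda^*\int_0^m fg\,dt$ for every
$m$, $g$ and $X$. Applying Eq.(\ref{eq:zero}) to the minimal solutions we
conclude that
\begin{equation}
\lambda^*=\sup_{m>0}\ \sup_{g,X}\ \frac{K(g,X)}{\int_0^m f(t)g(t)\,dt}.
\label{eq:gelfand}
\end{equation}
For $f=e^u$ and $s=1/2$, Eq.(\ref{eq:green}) with $m=1$ and the
inequality $e^y\le e(1+y^2)/2$, valid for $y\le1$, give
$\lambda^*\ge12/(11e)>0.401$. Using multiples of $\sqrt{1-x^2}$ as
supersolutions gives only $1/e<0.368$.

The lower bound in Eq.(\ref{eq:main}) required only conservation of
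energy and two tangent line inequalities. Its exactness, which for
Eq.(\ref{eq:local}) is checked by quadrature, comes here from
Eq.(\ref{eq:iron}), and so from the monotonicity of the kernel. The
supremum is attained whenever the linearized equation has a solution
$\psi$ of the kind used for Eq.(\ref{eq:trial}); we have not proved that
it is attained for every stable solution. Among all the operators in
Eq.(\ref{eq:problem}), the multiples of the second derivative are the
only ones for which the principle is exact for every solution and every
nonlinearity.

\end{document}
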